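\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}\newcommand{\FF}{\mathbb F}\newcommand{\EE}{\mathbb E}
\newcommand{\calZ}{\mathcal Z}\newcommand{\calC}{\mathcal C}
\newcommand{\sfS}{\mathsf S}\newcommand{\sfG}{\mathsf G}\newcommand{\sfD}{\mathsf D}
\newcommand{\Tor}{\operatorname{Tor}}\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Free}{\operatorname{Free}}\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\hq}{/\!\!/}

\begin{document}
\title{Quaternionic LVM Manifolds and their Integral Cohomology Rings}
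\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\calZ_K\subset\HH^m$ be the quaternionic moment angle complex of a simplicial complex $K$, and let $\sfG$ be a connected semisimple subgroup of $\Sp(1)^m$. We prove that the integral cochain algebra of the Borel construction of $\calZ_K$ is quasi-isomorphic to a Koszul algebra. In particular, $H^*_\sfG(\calZ_K;\ZZ)$ is isomorphic \emph{as a ring} to $\Tor^{H^*(B\Sp(1)^m)}(\ZZ[K],H^*(B\sfG))$. For the diagonal subgroup, we express the groups and the products through a filtered simplex built from the minimal non-faces of $K$. This determines the integral cohomology ring of every quaternionic LVM manifold and solves a problem of Verjovsky. The proof also gives an untwisted integral cochain model for complex LVM manifolds. We show that arbitrary torsion occurs in a range of degrees in which the moment angle manifold has none.
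\end{abstract}
\maketitle

\section{{\bf Introduction}}

The integral cohomology ring of a complex moment angle complex is the $\Tor$-algebra of a Stanley--Reisner ring, by a theorem of Baskakov--Buchstaber--Panov \cite{BBP}. For quotients by subgroups of the torus, the corresponding additive statement is due to Franz \cite{Franz06} and Luo--Matsumura--Moore \cite{LMM}. Products are more delicate: Franz \cite{Franz21} showed that in general the product of the Koszul complex has to be twisted. Among these quotients are the LVM manifolds of L\'opez de Medrano--Verjovsky \cite{LV} and Meersseman \cite{Me}, which are quotients of moment angle manifolds by the diagonal circle.

Verjovsky \cite{Ve} has recently studied the quaternionic analogue. A \emph{quaternionic LVM manifold} $N$ is the quotient of an intersection of quadrics $\calZ\subset\HH^m$ by the diagonal $\Sp(1)$. He computes the homology of $\calZ$. In \cite[Problem 16.2]{Ve} he asks for the integral cohomology ring of $N$ in terms of the associated simplicial complex, ``including the products and torsion not determined by the Gysin sequence.'' The results above do not apply directly, since $\Sp(1)$ is not abelian. The purpose of this paper is to solve this problem.

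We treat $\FF=\CC$ and $\FF=\HH$ together. Let $d=\dim_\RR\FF$, let $\sfS\subset\FF$ be the group of elements of norm one, and let $\calZ_K\subset\FF^m$ be the moment angle complex of a simplicial complex $K$ on $[m]$. A \emph{block subgroup} $\sfG\subset\sfS^m$ is a product of diagonal copies of $\sfS$ supported on disjoint sets of coordinates. Every closed connected semisimple subgroup of $\Sp(1)^m$ is conjugate to a block subgroup. Put $R=H^*(B\sfS^m)=\ZZ[x_1,\dots,x_m]$ and $Q=H^*(B\sfG)$, and write $\bar x_i$ for the image of $x_i$ in $Q$. In Section \ref{proof} we prove

\begin{thma}
For a block subgroup $\sfG$, the integral cochain algebra of $E\sfG\times_\sfG\calZ_K$ is quasi-isomorphic, as a dg ring, to
\[
A_K=\ZZ[K]\otimes Q\otimes\textstyle\bigwedge[u_1,\dots,u_m],\qquad \partial u_i=x_i-\bar x_i .
\]
Hence $H^*_\sfG(\calZ_K;\ZZ)\cong\Tor^R(\ZZ[K],Q)$ as graded $Q$-algebras.
\end{thma}

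No prime is inverted, and the product is not twisted. One cannot simply replace $C^*(B\sfS)$ by its cohomology, because it is not formal as an $\EE_\infty$-algebra. Our approach is to order the coordinates. The spaces from which the Borel construction is glued then become iterated two-sided bar constructions. Their cochain algebras depend only on the $\EE_2$-structure of $C^*(B\sfS)$, and this structure is formal.

In Section \ref{taylor} we make the answer combinatorial. Let $J_1,\dots,J_t$ be the minimal non-faces of $K$. For $\sigma\subset[t]$ put $J_\sigma=\bigcup_{a\in\sigma}J_a$, and filter the simplex on $[t]$ by the subcomplexes
\[
\Delta_k=\{\sigma\subset[t] : |J_\sigma|\le k\},\qquad k\ge0 .
\]

\begin{thmb}
Let $\sfG\cong\sfS$ be the diagonal subgroup, so that $Q=\ZZ[y]$. Then
\[
H^n_\sfG(\calZ_K;\ZZ)\cong\bigoplus_{k\ge0}\widetilde H_{dk-n-1}(\Delta_k;\ZZ).
\]
The cup product is induced by the simplicial maps $\Delta_k*\Delta_l\to\Delta_{k+l}$, $(\sigma,\tau)\mapsto\sigma\cup\tau$. Multiplication by $y$ is induced by the inclusions $\Delta_k\subset\Delta_{k+1}$.
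\end{thmb}

Here $\widetilde H_{-1}(\{\varnothing\})=\ZZ$. For LVM manifolds the diagonal action is free, so we obtain the solution of Verjovsky's problem.

\begin{corc}
Let $N_\HH(\Lambda)$ be the quaternionic LVM manifold of an admissible configuration $\Lambda$. Then $H^*(N_\HH(\Lambda);\ZZ)$ is the ring of Theorem B for $K=K_\Lambda$ and $d=4$. It is isomorphic to $H^*(N_\CC(\Lambda);\ZZ)$ after the $k$-th summand of the latter is shifted up in degree by $2k$.
\end{corc}

The manifold $N_\FF(\Lambda)$ is homotopy equivalent to the complement of a projective subspace arrangement. The additive part of Theorem B is thus a form of the Goresky--MacPherson formula \cite{GM,ZZ}. Products for linear arrangements were determined by de Longueville--Schultz \cite{dLS}. We also recall that Schultz gave a product formula for \emph{complex} projective arrangements, so we claim no novelty for the ring in Theorem B when $\FF=\CC$. What we believe to be new is the quaternionic ring, and the integral cochain model in both cases. We make no claim about subgroups of $\Sp(1)^m$ that are disconnected or have a central torus.

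In Section \ref{properties} we characterize the vanishing of odd cohomology. We also show that the homology of any finite complex appears in the cohomology of a quaternionic LVM manifold, in degrees where $H^*(\calZ;\ZZ)$ is torsion-free. Section \ref{examples} contains examples.

\section{{\bf Moment Angle Complexes and LVM Manifolds}}

In this section we fix the notation and recall how LVM manifolds arise from moment angle complexes. Coefficients are in $\ZZ$ throughout, and $X\hq\sfG$ denotes the Borel construction.

\subsection{Moment Angle Complexes}
Let $K$ be a simplicial complex on $[m]$. It contains $\varnothing$ and may have ghost vertices. Let $\sfD\subset\FF$ be the unit ball, and write $\sigma^c=[m]\setminus\sigma$. Then
\[
\calZ_K=\bigcup_{\sigma\in K}\calZ_\sigma,\qquad \calZ_\sigma=\sfD^\sigma\times\sfS^{\sigma^c},
\]
and $\sfS^m$ acts by left multiplication. The Stanley--Reisner ring is $\ZZ[K]=R/(x^J: J\notin K)$, where $x^J=\prod_{i\in J}x_i$ and $\deg x_i=d$.

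\begin{notation}
Let $\varphi:[m]\to\{0,1,\dots,s\}$ be a map whose image contains $1,\dots,s$. Its \emph{block subgroup} is
\[
\sfG=\{(g_{\varphi(1)},\dots,g_{\varphi(m)}) : g_1,\dots,g_s\in\sfS,\ g_0=1\}\cong\sfS^s .
\]
Thus $Q=\ZZ[y_1,\dots,y_s]$ and $\bar x_i=y_{\varphi(i)}$, where $y_0=0$. In $A_K$ we set $\deg u_i=d-1$. The diagonal subgroup is the case $\varphi\equiv1$, and the trivial subgroup is the case $s=0$.
\end{notation}

A semisimple subalgebra of $\mathfrak{sp}(1)^m$ is isomorphic to some $\mathfrak{sp}(1)^s$. Each of its coordinate projections is either zero, or the projection to one summand followed by an automorphism. Automorphisms of $\mathfrak{sp}(1)$ are inner, so every closed connected semisimple subgroup of $\Sp(1)^m$ is conjugate to a block subgroup.

\subsection{LVM Manifolds}
A configuration $\Lambda=(\Lambda_1,\dots,\Lambda_m)$ in $\RR^\ell$ is \emph{admissible} if $0$ lies in its convex hull, but not in the convex hull of any $\ell$ of its members. Put
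\[
\calZ_\FF(\Lambda)=\Big\{q\in\FF^m:\sum_i|q_i|^2=1,\ \sum_i|q_i|^2\Lambda_i=0\Big\},\qquad N_\FF(\Lambda)=\calZ_\FF(\Lambda)/\sfS .
\]
We allow any $\ell$, so configurations in a complex or quaternionic vector space are included. Conjugating all coordinates interchanges the left and right actions, so the choice of side does not matter (cf.\ \cite[Proposition 16.1]{Ve}).

The set $P=\{r\in\RR^m_{\ge0}:\sum r_i=1,\ \sum r_i\Lambda_i=0\}$ is a simple polytope of dimension $m-\ell-1$, and every simple polytope arises in this way \cite{BoMe}. Let $K_\Lambda$ consist of those $\sigma\subset[m]$ for which some $r\in P$ has $r_i=0$ for all $i\in\sigma$.

\begin{lem}\label{lvm}
There is an $\sfS^m$-equivariant homeomorphism $\calZ_\FF(\Lambda)\cong\calZ_{K_\Lambda}$. In particular, $N_\FF(\Lambda)\simeq\calZ_{K_\Lambda}\hq\sfS$.
\end{lem}
\begin{proof}
The map $(g,r)\mapsto(g_i\sqrt{r_i})_i$ presents $\calZ_\FF(\Lambda)$ as the quotient of $\sfS^m\times P$ in which $g_i$ is forgotten whenever $r_i=0$. In the same way, $\calZ_{K_\Lambda}$ is a quotient of $\sfS^m\times C$, where $C=\bigcup_{\sigma\in K_\Lambda}[0,1]^\sigma\times\{1\}^{\sigma^c}$. The cubical subdivision of a simple polytope gives a homeomorphism $P\cong C$ that respects the vanishing of each coordinate \cite[\S\S2.9, 6.2]{BP}. This proves the first claim. The second follows because $\sfS$ acts freely on the unit sphere of $\FF^m$.
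\end{proof}

\section{{\bf The Proof that $H^*_\sfG(\calZ_K)\cong\Tor^R(\ZZ[K],Q)$ as Rings}}\label{proof}

We work in the derived $\infty$-category $D(\ZZ)$, with cohomological degrees. A dg ring defines an $\EE_1$-algebra in $D(\ZZ)$. Two dg rings are joined by a zigzag of quasi-isomorphisms exactly when these $\EE_1$-algebras are equivalent \cite[7.1.4.6]{HA}. We use the following standard facts.
\begin{itemize}
\item[(F1)] The $\infty$-category $\calC$ of $\EE_1$-algebras in $D(\ZZ)$ is symmetric monoidal. Its tensor products, limits and geometric realizations are computed on underlying complexes \cite[\S\S3.2.2--3.2.4]{HA}. An $\EE_2$-algebra is the same as an associative algebra in $\calC$ \cite[5.1.2.2]{HA}.
\item[(F2)] If $A$ is an augmented $\EE_2$-algebra, possibly with an extra weight grading, its double bar construction is $\ZZ\oplus L[2]$, where $L$ is the complex of derived $\EE_2$-indecomposables of $A$ \cite{BM}, \cite[\S13]{GKR}.
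\item[(F3)] For fibrations $X,Y\to B$ of spaces of finite type with $B$ simply connected, the natural map $C^*(X)\otimes_{C^*(B)}C^*(Y)\to C^*(X\times_BY)$ is an equivalence \cite{EM}.
\end{itemize}

The first lemma is known. It is a form of a result of Horel \cite{Ho}, and the argument by even cells is the one used for polynomial ring spectra in \cite{HW}. We include the proof.

\begin{lem}\label{formal}
Let $A$ be an augmented $\EE_2$-algebra with $H^*(A)=\ZZ[y]$, where $\deg y=d\ge2$ is even. There is an equivalence $\ZZ[y]\to A$ of augmented $\EE_2$-algebras that induces the identity on cohomology.
\end{lem}
\begin{proof}
We pass to augmentation ideals and work with non-unital $\EE_2$-algebras. Let $M=y\ZZ[y]$, and give $y$ weight one. We construct algebras $0=M(0)\to M(1)\to\cdots$ over $M$, graded by positive weights, such that $M(j)\to M$ is an equivalence in weights $\le j$.

Given $M(j-1)$, let $F_j$ be the fibre of the weight $j$ part of $M(j-1)\to M$. Let $M(j)$ be the pushout of
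\[
0\longleftarrow\Free(F_j)\longrightarrow M(j-1).
\]
The null-homotopy of $F_j\to M$ gives a map $M(j)\to M$. An operation involving $F_j$ and any further input has weight $>j$. Hence, in weights $\le j$, the complex $M(j)$ is the cofibre of $F_j\to M(j-1)$, as required. It follows that $M$ is the colimit of the $M(j)$.

Derived indecomposables preserve colimits and send $\Free(V)$ to $V$. So the weight $j$ part of the indecomposables of $M$ is $F_j[1]$. We compute it by (F2). The augmentation ideal of the first bar construction $\ZZ\otimes_{\ZZ[y]}\ZZ$ is a single $\ZZ$, in weight $1$ and degree $d-1$. The weight $j$ part of the second bar construction is therefore the $j$-th tensor power of its suspension, a single $\ZZ$ in degree $j(d-2)$. Thus $F_j$ is a single $\ZZ$ in the \emph{odd} degree $j(d-2)+3$.

Now forget the weights, and let $\bar A$ be the augmentation ideal of $A$. The algebra $M(1)$ is free on a class of degree $d$, which we send to $y\in H^d(\bar A)$. A map $M(j-1)\to\bar A$ extends to $M(j)$ if its restriction to $F_j$ is null. This restriction is a class in $H^{odd}(\bar A)=0$. We obtain a map $M\to\bar A$, and hence a map $\ZZ[y]\to A$. On cohomology it is a ring map fixing $y$, so it is an equivalence.
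\end{proof}

The next proposition is the main step. For $I\subset I'$, the projection $\sfS^{I'}\to\sfS^I$ is equivariant for the diagonal actions of $\sfS$.

\begin{prop}\label{cube}
Let $n\ge1$. The following two functors from the poset of subsets of $[n]$ to $\calC$ are equivalent:
\[
I\mapsto C^*(\sfS^I\hq\sfS),\qquad\qquad I\mapsto\big(\ZZ[y]\otimes\textstyle\bigwedge[u_i:i\in I],\ \partial u_i=-y\big).
\]
For $I=\varnothing$, the equivalence induces the identity of $H^*(B\sfS)=\ZZ[y]$.
\end{prop}
\begin{proof}
Let $\varepsilon:A\to\ZZ$ be an augmented $\EE_2$-algebra. By (F1), $\varepsilon$ is a morphism of associative algebras in $\calC$. So $A$ and $\ZZ$ are $(A,A)$-bimodules in $\calC$, and $\varepsilon$ is a map of bimodules. The tensor product of $\calC$ preserves geometric realizations, so relative tensor products of bimodules exist in $\calC$ and are computed by bar constructions \cite[\S4.4.2]{HA}. Define
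\[
\Phi_A(I)=M_1\otimes_AM_2\otimes_A\cdots\otimes_AM_n\in\calC,\qquad
M_i=\begin{cases}\ZZ,& i\in I,\\ A,& i\notin I.\end{cases}
\]
Applying $\varepsilon$ in the appropriate factors makes $\Phi_A$ a functor of $I$. This construction uses the order of $[n]$, but it uses no structure on $A$ beyond that of an augmented $\EE_2$-algebra. By Lemma \ref{formal} we therefore have an equivalence of functors
\begin{equation}\label{same}
\Phi_{\ZZ[y]}\simeq\Phi_{C^*(B\sfS)},
\end{equation}
which at $I=\varnothing$ is the equivalence of that lemma.

It remains to identify the two sides. Suppose that $A$ is an augmented $\EE_\infty$-algebra. The same bar constructions can then be formed in $\EE_\infty$-algebras, where they compute pushouts. The forgetful functor to $\calC$ is symmetric monoidal and preserves geometric realizations. Hence, functorially in $I$, the object $\Phi_A(I)$ underlies the coproduct of $I$ copies of $\ZZ$ in $\EE_\infty$-algebras under $A$.

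Take $A=C^*(B\sfS)$. The space $\sfS^I\hq\sfS$ is the product over $B\sfS$ of $I$ copies of $\sfS\hq\sfS\simeq E\sfS$. By (F3), $\Phi_A$ is the first functor in the statement.

Take $A=\ZZ[y]$. The commutative dg algebra $\ZZ[y]\otimes\bigwedge[u]$ with $\partial u=-y$ is a free resolution of $\ZZ$ over $A$. Its strict tensor powers over $A$ therefore compute the coproducts, and $\Phi_A$ is the second functor. The claim now follows from \eqref{same}.
\end{proof}

\begin{proof}[Proof of Theorem A]
For $I\subset[m]$, let $B_I=Q\otimes\bigwedge[u_i:i\in I]$ with $\partial u_i=-\bar x_i$. Put $I_a=I\cap\varphi^{-1}(a)$. Naturally in $I$,
\[
\sfS^I\hq\sfG\simeq\sfS^{I_0}\times\prod_{a=1}^s\big(\sfS^{I_a}\hq\sfS\big).
\]
The dg ring $C^*(\sfS)$ is equivalent to $\bigwedge[u]$, since the latter is the normalized cochain algebra of a $(d-1)$-simplex modulo its boundary. The K\"unneth equivalence and Proposition \ref{cube} now give an equivalence of functors to $\calC$,
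\begin{equation}\label{pieces}
C^*(\sfS^I\hq\sfG)\simeq B_I .
\end{equation}

\emph{The topological gluing.} The $\calZ_\sigma$ are subcomplexes of a CW structure on $\calZ_K$, and $\calZ_\sigma\cap\calZ_\tau=\calZ_{\sigma\cap\tau}$. So $\calZ_K$ is their homotopy colimit over $\sigma\in K$, and the same holds for the Borel constructions. The projections $\calZ_\sigma\to\sfS^{\sigma^c}$ are equivariant homotopy equivalences, natural in $\sigma$. By \eqref{pieces},
\begin{equation}\label{top}
C^*(\calZ_K\hq\sfG)\simeq\holim_{\sigma\in K^{op}}B_{\sigma^c}\qquad\text{in }\calC .
\end{equation}

\emph{The algebraic gluing.} Let $A_\sigma$ be the algebra $A_K$ of the full simplex $\sigma$, regarded as a complex on $[m]$. Its Stanley--Reisner ring is $\ZZ[\sigma]=\ZZ[x_i:i\in\sigma]$. The inclusion $B_{\sigma^c}\subset A_\sigma$ is a map of dg rings, natural in $\sigma$. It is a quasi-isomorphism, because $A_\sigma$ is obtained from $B_{\sigma^c}$ by adjoining the contractible pairs $(u_i,\,x_i-\bar x_i)$ for $i\in\sigma$.

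The restrictions give a map $A_K\to\holim_\sigma A_\sigma$ in $\calC$. We claim that it is an equivalence. Filtering by exterior degree, it suffices to show that $\ZZ[K]\to\holim_\sigma\ZZ[\sigma]$ is an equivalence of complexes. The finite diagram $\sigma\mapsto\ZZ[\sigma]$ is a direct sum over monomials. The summand of a monomial with support $\rho$ is $\ZZ$ when $\sigma\supset\rho$, and $0$ otherwise. If $\rho\notin K$, this diagram is zero. If $\rho\in K$, it is right Kan extended from the object $\rho$, so its homotopy limit is $\ZZ$. This proves the claim.

Together with \eqref{top}, we obtain $C^*(\calZ_K\hq\sfG)\simeq A_K$. All of these equivalences are natural for inclusions of complexes on $[m]$. For the full simplex they induce the identity of $H^*(B\sfG)=Q$. Hence the isomorphism on cohomology is $Q$-linear.

Finally, $E=R\otimes Q\otimes\bigwedge[u_1,\dots,u_m]$ with $\partial u_i=x_i-\bar x_i$ is a dg algebra resolution of $Q$ by free $R$-modules, and $A_K=\ZZ[K]\otimes_RE$. Thus $H^*(A_K)$ is $\Tor^R(\ZZ[K],Q)$ with its usual product.
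\end{proof}

\section{{\bf The Taylor Model}}\label{taylor}

In this section we resolve $\ZZ[K]$ instead of $Q$. We use Taylor's resolution \cite{Ta} with Gemeda's product \cite{Ge}, in the following form.

Give $R\otimes\bigwedge[e_1,\dots,e_t]$ the differential $\partial e_a=1$, where $\deg e_a=-1$. For $\sigma\subset[t]$, let $e_\sigma$ be the product of the $e_a$, $a\in\sigma$, in increasing order. Put
\[
T=\bigoplus_{\sigma\subset[t]}R\cdot\epsilon_\sigma,\qquad \epsilon_\sigma=x^{J_\sigma}e_\sigma,\qquad\deg\epsilon_\sigma=d|J_\sigma|-|\sigma| .
\]
This is a dg subalgebra. Its component belonging to a monomial with support $\rho$ is the augmented chain complex of the simplex on $\{a:J_a\subset\rho\}$. This complex is acyclic unless that set is empty, which happens exactly when $\rho\in K$. Hence $T\to\ZZ[K]$ is a free resolution over $R$. Write $T_K=T\otimes_RQ$.

\begin{prop}\label{tay}
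For a block subgroup $\sfG$, the dg rings $C^*(\calZ_K\hq\sfG)$ and $T_K$ are quasi-isomorphic, compatibly with the $Q$-algebra structures on cohomology.
\end{prop}
\begin{proof}
Both maps in $A_K=\ZZ[K]\otimes_RE\leftarrow T\otimes_RE\to T\otimes_RQ$ are quasi-isomorphisms of dg $Q$-algebras. Now apply Theorem A.
\end{proof}

Suppose that $\varphi$ does not take the value $0$. For $\mu\in\ZZ_{\ge0}^s$, put $|\mu|=\sum_b\mu_b$ and
\[
\Delta_\mu=\{\sigma\subset[t]:|J_\sigma\cap\varphi^{-1}(b)|\le\mu_b\ \text{ for } b=1,\dots,s\}.
\]
Theorem B is the case $s=1$ of the following.

\begin{thm}\label{comb}
If $\varphi$ does not take the value $0$, then
\[
H^n_\sfG(\calZ_K)\cong\bigoplus_\mu\widetilde H_{d|\mu|-n-1}(\Delta_\mu).
\]
The product is induced by the union maps $\Delta_\mu*\Delta_\nu\to\Delta_{\mu+\nu}$. Multiplication by $y^\nu$ is induced by the inclusion $\Delta_\mu\subset\Delta_{\mu+\nu}$.
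\end{thm}
\begin{proof}
Each $x^{J_\sigma}$ maps to a non-zero monomial of $Q$. Hence $T_K$ embeds in $Q\otimes\bigwedge[e_1,\dots,e_t]$, as the span of the elements $y^\mu e_\sigma$ with $\sigma\in\Delta_\mu$. For fixed $\mu$, these span the augmented chain complex of $\Delta_\mu$. The element $y^\mu e_\sigma$ has degree $d|\mu|-|\sigma|$, and it is a simplex of dimension $|\sigma|-1$. This gives the additive formula.

The product is $y^\mu e_\sigma\cdot y^\nu e_\tau=y^{\mu+\nu}e_\sigma e_\tau$. It concatenates oriented simplices, and it vanishes if they share a vertex. This is the chain map induced by the union map on the join. Taking $\tau=\varnothing$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary C]
Combine Lemma \ref{lvm} with Theorem B. The complexes $\Delta_k$ and the union maps do not depend on $d$.
\end{proof}

\begin{rem}\label{gysin}
For the diagonal subgroup, $T_K/yT_K=T\otimes_R\ZZ$ is the model of Proposition \ref{tay} for the trivial group. Using augmented chains, and letting $\Delta_{-1}$ be the void complex, we get
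\[
H^n(\calZ_K)\cong\bigoplus_kH_{dk-n-1}(\Delta_k,\Delta_{k-1}).
\]
So the terms of the Gysin sequence are those of the long exact sequences of the pairs $(\Delta_k,\Delta_{k-1})$. The cohomology of $\calZ_K$ records only the successive quotients of the filtration.
\end{rem}

\section{{\bf Properties of $H^*_\sfG(\calZ_K)$}}\label{properties}

\subsection{Odd Cohomology}
The following criterion and its proof follow those given for subgroups of a torus in \cite[Theorem B]{LMM}.

\begin{prop}
Suppose that $\varphi$ does not take the value $0$. The following are equivalent:
\begin{itemize}
\item[(1)] $H^{odd}_\sfG(\calZ_K)=0$;
\item[(2)] $\widetilde H_0(\Delta_\mu)=0$ for every $\mu$;
\item[(3)] $H^*(B\sfG)\to H^*_\sfG(\calZ_K)$ is surjective.
\end{itemize}
\end{prop}
\begin{proof}
We have $\Tor_j^R(\ZZ[K],Q)=\bigoplus_\mu\widetilde H_{j-1}(\Delta_\mu)$, and this group lies in degrees of the same parity as $j$. The image of $Q$ is $\Tor_0$. So (3) implies (1), and (1) implies (2).

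Condition (2) says that the first Koszul homology of the elements $x_i-\bar x_i$ on $\ZZ[K]\otimes Q$ vanishes. These elements have positive degree, and the module is finitely generated and graded over $R\otimes Q$. Hence all higher Koszul homology vanishes \cite[\S4]{LMM}, which gives (3).
\end{proof}

\subsection{Torsion}
We first show that, in any given range of degrees, LVM manifolds are as general as arbitrary diagonal quotients. The use of stellar subdivisions follows Bosio--Meersseman \cite{BoMe}.

\begin{lem}\label{approx}
Let $K$ have no ghost vertices, and let $n_0\ge0$. There is an admissible configuration $\Lambda\subset\RR^\ell$, with $\ell$ divisible by $4$, and there are ring maps
\[
H^*_\sfS(\calZ_K)\to H^*(N_\FF(\Lambda)),\qquad H^*(\calZ_K)\to H^*(\calZ_\FF(\Lambda))
\]
which are bijective in degrees $\le n_0$.
\end{lem}
\begin{proof}
Start with the boundary of the simplex on $[m]\cup\{v_0\}$, and perform stellar subdivisions at $J_1,\dots,J_t$ in turn. This is possible because no $J_a$ contains another. Then subdivide facets containing $v_0$ until the total number of subdivisions is divisible by $4$. The result $K'$ is the boundary of a simplicial polytope. Its faces contained in $[m]$ are exactly those of $K$. So its minimal non-faces are $J_1,\dots,J_t$, together with sets not contained in $[m]$. Let $t'$ be the number of all of them.

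Let $K''$ be the iterated simplicial wedge of $K'$ in which every vertex outside $[m]$ is replaced by $W$ copies. Its minimal non-faces are obtained from those of $K'$ by replacing each such vertex by all of its copies, and $K''$ is again polytopal \cite{BBCG}. Hence $K''=K_\Lambda$ for an admissible $\Lambda\subset\RR^\ell$. A stellar subdivision raises $\ell$ by one and a wedge does not change it, so $4$ divides $\ell$.

For both the diagonal and the trivial subgroup, $T_K$ is a dg subalgebra of $T_{K''}$. A basis element $\epsilon_\sigma$ of $T_{K''}$ that is not in $T_K$ has $|J_\sigma|\ge W$ and $|\sigma|\le t'$. So its degree is at least $dW-t'$. Choose $W$ with $dW-t'>n_0+1$, and apply Proposition \ref{tay} and Lemma \ref{lvm}.
\end{proof}

\begin{thm}\label{torsion}
For every non-empty finite simplicial complex $\Delta$, there are an admissible configuration $\Lambda$ and an integer $k$ such that:
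\begin{itemize}
\item[(1)] $\widetilde H_j(\Delta)$ is a direct summand of $H^{4k-j-1}(N_\HH(\Lambda))$ for every $j$;
\item[(2)] $H^n(\calZ_\HH(\Lambda))$ is torsion-free for all $n\le4k+4$.
\end{itemize}
In particular, every finite abelian group is a summand of the cohomology of a quaternionic LVM manifold, in a degree up to which the moment angle manifold has no torsion.
\end{thm}
\begin{proof}
Let $\Delta$ have vertex set $[t]$ and facets $\tau_1,\dots,\tau_f$, and put $w=2t+1$. Choose pairwise disjoint sets $P_1,\dots,P_t$ of size $2$ and $W_1,\dots,W_f$ of size $w$. Let $K$ be the complex on their union whose minimal non-faces are
\[
J_a=P_a\cup\bigcup_{i\,:\,a\notin\tau_i}W_i,\qquad a\in[t].
\]
If $\sigma\subset[t]$ lies in exactly $c(\sigma)$ facets of $\Delta$, then
\[
|J_\sigma|=2|\sigma|+w\,(f-c(\sigma)).
\]
Put $k=2t+w(f-1)$. If $\sigma\in\Delta$, then $c(\sigma)\ge1$ and $|J_\sigma|\le k$. Otherwise $|J_\sigma|\ge wf=k+1$. Hence $\Delta_k=\Delta$, and Theorem B gives the summands in (1) for $\calZ_K\hq\Sp(1)$.

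For $a\in\sigma$, the set $J_\sigma\setminus J_{\sigma\setminus a}$ contains $P_a$, so it is not empty. Therefore the differential of $T\otimes_R\ZZ$ is zero, and $H^*(\calZ_K)$ is free. Apply Lemma \ref{approx} with $n_0=4k+4$. For the last assertion, let $\Delta$ triangulate a Moore space.
\end{proof}

\section{{\bf Examples}}\label{examples}

\begin{exm}[The pentagon]
Let $K$ be the $5$-cycle and $\FF=\HH$, so that $N$ has dimension $14$. The minimal non-faces are $J_a=\{2a,2a+2\}$ for $a\in\ZZ/5$. The filtration is as follows:
\begin{itemize}
\item $\Delta_0=\Delta_1=\{\varnothing\}$;
\item $\Delta_2$ consists of five points;
\item $\Delta_3$ is the cycle with edges $\{a,a+1\}$;
\item $\Delta_4$ is the M\"obius band with triangles $\{a,a+1,a+2\}$, and its core is $\Delta_3$;
\item $\Delta_5$ is the full simplex.
\end{itemize}
So the non-zero groups are $H^0=H^4=H^{10}=H^{14}=\ZZ$ and $H^7=\ZZ^4$. Multiplication by $y$ is an isomorphism $H^{10}\to H^{14}$.

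To compute the remaining products, let $\delta(e_ae_b)\in\{\pm1,\pm2\}$ be the residue of $b-a$ modulo $5$. This is a cocycle on $\Delta_4$ with value $5$ on the core. The classes $f_a=e_a-e_{a+1}$, $1\le a\le4$, form a basis of $H^7$. Evaluating $\delta/5$ gives
\[
f_1f_2=f_2f_3=f_3f_4=0,\qquad f_1f_3=f_2f_4=1,\qquad f_1f_4=-1 .
\]
This skew form is unimodular. Thus $N$ has the cohomology ring of $(S^4\times S^{10})\,\#\,(S^7\times S^7)\,\#\,(S^7\times S^7)$.
\end{exm}

\begin{exm}[A product that is invisible on $\calZ_K$]
Let $\FF=\HH$, $m=9$ and $J_a=\{2a-1,2a,9\}$ for $1\le a\le4$. Any two of these sets meet. So all products of elements of positive degree vanish in $T\otimes_R\ZZ$, and hence in $H^*(\calZ_K)$.

On the other hand, $|J_\sigma|=2|\sigma|+1$ for $\sigma\ne\varnothing$. Thus $\Delta_3$ consists of four points, and $\Delta_6$ is the complete graph on them. The classes $e_1-e_2$ and $e_3-e_4$ in $\widetilde H_0(\Delta_3)$ have degree $11$. Their product is a $4$-cycle in the graph $\Delta_6$, so it is non-zero in degree $22$. By Lemma \ref{approx}, the same product occurs in a quaternionic LVM manifold whose moment angle manifold has only trivial products up to degree $22$.
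\end{exm}

\end{document}
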